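\documentclass[aps,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\qcd}{\begin{flushright} $\Box$ \end{flushright}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\Reg}{\mathcal{O}}

\begin{document}

\title{On the rigidity problem for vacuum spacetimes with an $\mathbb{R}$-action with causal orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study geodesically complete Ricci-flat spacetimes $(M^n,g)$ with a Killing vector field $X$ which is only assumed to be {\em causal}, so that its orbits may a priori be timelike in one region and null in another. We prove that if $n=4$ then $X$ is {\em parallel}. Hence $(M,g)$ is flat or a pp-wave, and if it is strongly causal, a theorem of Cairo then shows that it is covered by a plane wave. This places Anderson's rigidity theorem and its null analogue, conjectured by Costa e Silva and Flores, within a single classification. In dimensions $5$ and $6$, where timelike Killing fields need not be parallel, we prove that one null orbit still forces $X$ to be null and parallel everywhere. In every dimension, $\nabla X$ vanishes along the null orbits, and $X$ is parallel if $M$ is compact. The corresponding local statements are false. Finally, we construct a non-flat, causal, stationary vacuum spacetime on $\mathbb{R}^4$ all of whose causal geodesics are complete. Thus Anderson's theorem fails if singularities are defined by causal geodesic incompleteness.
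\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Consider a spacetime $(M^n,g)$ which solves the vacuum Einstein equation and is geodesically complete. Such a gravitational field has neither sources nor singularities. If in addition it is unchanged along a family of causal curves, that is, if it has a causal Killing vector field $X$, one expects it to be very special. The {\em rigidity problem} is to decide how special.

In dimension $4$ the answer is known in two extreme cases. If $X$ is everywhere timelike, then $(M,g)$ is flat. This was proved by Anderson \cite{anderson} for chronological spacetimes, and by Chen \cite{chen} in general and with a cosmological constant $\Lambda\geq 0$. At the other extreme lie the {\em Brinkmann spacetimes}, for which $X$ is null and parallel. Costa e Silva and Flores \cite{CF} conjectured that strongly causal, Ricci-flat Brinkmann spacetimes satisfying a suitable completeness condition are quotients of plane waves. They related this to the Ehlers--Kundt conjecture \cite{EK}, and proved a special case with Herrera \cite{CFH}. The Ehlers--Kundt conjecture holds for polynomial profiles \cite{FS}, but Cairo has recently disproved it in general \cite{cairo1}. She has also shown that a distinguishing vacuum pp-wave is a plane wave, and has deduced the conjecture of \cite{CF} under geodesic and transversal completeness \cite{cairo2}.

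These results fix the causal character of $X$ in advance, and in the null case they assume that $X$ is parallel. A general causal Killing field has neither property. The region where it is timelike can be bounded by degenerate Killing horizons. There the stationary field equations cease to be elliptic, and the orbit space can fail to be Hausdorff even in a stably causal spacetime (Example \ref{ads}). The purpose of this paper is to treat this general case.

Our main result, Theorem \ref{main}, says the following. {\em Let $(M^n,g)$ be geodesically complete with $\Ric=\Lambda g$, $\Lambda\geq0$, and let $X$ be a causal Killing vector field.
\begin{itemize}
\item In every dimension, $\nabla X=0$ at each point where $X$ is null.
\item If $n\leq 6$ and $X$ is null at one point, then $\Lambda=0$ and $X$ is null and parallel on all of $M$.
\item If $n=4$, then $\Lambda=0$ and $X$ is parallel in every case.
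\end{itemize}}
\noindent No causality condition is imposed, and the flow of $X$ need not be proper. Only the geodesics orthogonal to $X$ have to be complete, so the theorem also applies to spacetimes with a complete spacelike slice. In dimension $4$, therefore, the stationary and the Brinkmann cases are the only ones that occur. Combining this with \cite{cairo2}, we find that {\em a complete, strongly causal vacuum $4$-spacetime with a conformal $\R$-action with causal orbits is covered by a plane wave} (Corollary \ref{planewave}). For compact or spatially compact spacetimes we prove that $X$ is parallel in every dimension, with no completeness assumption on $g$ (Theorem \ref{compact}). For non-compact spacetimes of dimension $n\geq7$ we do not know whether the second assertion above holds.

The closest earlier work on a changing causal character is that of Hirsch and Huang \cite{HH}. They study the null set of a causal Killing field with $\Ric(X,X)\leq0$, and their Lemma 3 on its regularity is related to our Proposition \ref{leaves}. Theorem 4 of their preprint also asserts a local maximum principle, by which a field that is null at one interior point would be null everywhere. This assertion cannot hold without further hypotheses: Example \ref{B2} is an explicit Ricci-flat counterexample. We make no use of it. The same example shows that our results need a global hypothesis.

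The proof has two independent parts. On the horizons, the inequality $g(X,X)\leq0$ turns the near-horizon equations into an inequality $L\phi\geq\phi^2$ for the squared norm $\phi$ of the rotation form, and completeness then forces $\phi=0$. This is a non-gradient counterpart of a theorem of Case \cite{case}. In the timelike region, we prove that a certain Riemannian metric is complete when $n\leq6$. That metric extends across the horizons as a smooth tensor, so the horizons would lie at finite distance, and hence cannot bound the region. Here we adapt the method of shortest divergent curves which Fischer-Colbrie \cite{FC} used for minimal surfaces. Conformal changes of the orbit metric were studied in dimension $4$ by Reiris \cite{reiris}.

Lastly, we examine the completeness hypothesis itself. In General Relativity a spacetime is usually called non-singular when its {\em causal} geodesics are complete. Theorem \ref{nonsingular} exhibits a non-flat stationary vacuum spacetime which is causal and non-singular in this sense. So spacelike completeness cannot be dropped, either from our theorem or from those of Anderson and Chen.

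Section \ref{s2} fixes the notation and the notion of completeness that we use. Sections \ref{s3} and \ref{s4} deal with the null and the timelike orbits, respectively. The rigidity theorems are proved in Section \ref{s5}. Section \ref{s6} contains the examples which delimit them, and two open questions.

\section{Generalities on causal Killing fields: preliminaries \& notation}\label{s2}

Throughout, $(M^n,g)$ is a smooth, connected, time-oriented Lorentzian manifold with $n\geq3$. A vector field is {\em causal} if it is nowhere zero and nowhere spacelike. Unless otherwise stated, $X$ is a causal Killing field with flow $\rho$, and we write
\[
\beta:=-g(X,X)\geq0,\qquad Z:=\beta^{-1}(0),\qquad A(v,w):=g(\nabla_vX,w).
\]
The form $A$ is skew-symmetric. Along any geodesic $c$, the quantity $g(\dot c,X)$ is constant and $X$ solves the Jacobi equation $X''+R(X,\dot c)\dot c=0$. In particular,
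\begin{equation}\label{hess}
\nabla_XX=\tfrac12\nabla\beta,\qquad \tfrac12\nabla^2\beta(w,w)=-g(\nabla_wX,\nabla_wX)+g(R(w,X)X,w).
\end{equation}
Since $\beta$ is smooth and non-negative, on each compact set
\begin{equation}\label{glaeser}
|d\beta|\leq C\sqrt\beta,
\end{equation}
where the norm is that of any auxiliary Riemannian metric. Hence the orbits in $Z$ are affinely parametrized null geodesics.

Near any point we can choose a null field $k$ with $g(X,k)=1$, and orthonormal fields $e_1,\dots,e_{n-2}$ orthogonal to $X$ and $k$. In such an {\em adapted frame},
\begin{equation}\label{inverse}
g^{-1}=X\otimes k+k\otimes X+\beta\,k\otimes k+\sum_{i\geq1}e_i\otimes e_i,
\end{equation}
and $X^\perp$ is spanned by $e_0:=X+\beta k$ and $e_1,\dots,e_{n-2}$.

Since the orbit space may be badly behaved, we work with local substitutes. If $P\subseteq M$ is a submanifold tangent to $X$, a {\em section} of $P$ is an immersed hypersurface $S\to P$ transverse to $X$. The immersion need not be injective. Every compact regular arc in $P$ which is nowhere tangent to $X$ is the image of an embedded arc in some section. We reserve the word {\em slice} for a hypersurface $\Sigma\subset M$ such that $\rho:\R\times\Sigma\to M$ is a diffeomorphism.

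\begin{definition}\label{orth}
$(M,g,X)$ is {\em orthogonally complete} if $X$ is complete and every geodesic orthogonal to $X$ is complete.
\end{definition}

\begin{proposition}\label{cases}
$(M,g,X)$ is orthogonally complete in each of the following cases:
\begin{itemize}
\item[a)] $(M,g)$ is geodesically complete;
\item[b)] $M$ is compact;
\item[c)] $X$ is complete and has a spacelike slice $\Sigma$ whose induced metric is complete.
\end{itemize}
\end{proposition}
{\em Proof.} In case (a), Killing fields are complete \cite[Prop. 9.30]{oneill}. In the other cases, a null geodesic orthogonal to $X$ is an orbit in $Z$, and so it is complete. It remains to extend a unit spacelike geodesic $c:[0,b)\to M$ orthogonal to $X$, with $b<\infty$.

Choose a timelike field $T$ with $g(T,X)=-1$. In case (c), take $T$ normal to $\Sigma$ and invariant under $\rho$. Write $\dot c=fX+w$, with $w\perp T$ and $f=-g(\dot c,T)$. Then $g(w,w)=1-f^2\beta$, so
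\[
g(w,w)\leq1,\qquad f^2\beta\leq1 .
\]
In case (c), $w$ corresponds under the flow to the velocity of the projection of $c$ to $\Sigma$, so this projection stays in a compact set. In both cases, then, $\nabla T$ is bounded along $c$ and (\ref{glaeser}) applies uniformly. As $g(X,\nabla_XT)=-\frac12T\beta$, we get
\[
\dot f=-g(\dot c,\nabla_{\dot c}T)=\tfrac12f^2\,T\beta+O(1+|f|)=O(1+|f|).
\]
Thus $f$ is bounded, $\dot c$ stays in a compact subset of $TM$, and $c$ extends.
\qcd

The next lemma reduces conformal actions to isometric ones. Its first step is well known (cf. \cite{KR}).

\begin{lemma}\label{conformal}
On a geodesically complete Einstein spacetime, every complete causal conformal Killing field $X$ is Killing.
\end{lemma}
{\em Proof.} Write $\rho_t^*g=\psi_t^{-2}g$ with $\psi_t>0$. Both metrics are Einstein, so $\nabla^2\psi_t$ is a multiple of $g$. Then $\psi_t$ is affine and positive along each complete null geodesic, and therefore constant on $M$. So $L_Xg=2\sigma g$ with $\sigma$ constant. Along a complete unit timelike geodesic $c$, the function $g(\dot c,X)$ has derivative $-\sigma$ and never vanishes. Hence $\sigma=0$.
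\qcd

\section{The Rigidity Problem I: the Null Orbits}\label{s3}

We begin by observing that the Einstein equation places no local obstruction on a change of causal character.

\begin{example}\label{B2}
{\em On $\R^2\times(0,1)\times\R$, consider the B\,II metric of \cite{EK},
\[
g=\varrho^2\,(2\,dv\,dr-r^2dv^2)+\frac{d\varrho^2}{f}+f\,d\varphi^2,\qquad f(\varrho)=\frac1\varrho-1 .
\]
The metric in parentheses has curvature $-1$. By the warped product formulas, $\Ric=0$ amounts to $\varrho f'+f=-1$ and $\varrho f''+2f'=0$, and both equations hold. The Killing field $X=\partial_v$ has $\beta=\varrho^2r^2$. It is null on $\{r=0\}$ and timelike on both sides of this hypersurface.}
\end{example}

What is true locally is that the null set propagates in the directions orthogonal to $X$. We use Bony's maximum principle \cite{bony}, in the following form \cite[Prop. 4]{BS}. Let $Y_j$ be finitely many smooth vector fields on an open subset of $\R^n$, and let $f\geq0$ be smooth with $\sum_jD^2f(Y_j,Y_j)\leq C(f+|Df|)$. If $c$ is a smooth curve whose velocity is a combination of the $Y_j$ with smooth coefficients, and $f$ vanishes at one point of $c$, then $f$ vanishes along $c$.

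\begin{proposition}\label{leaves}
Suppose that $\Ric(X,X)\leq0$.
\begin{itemize}
\item[i)] A smooth curve orthogonal to $X$ which meets $Z$ is contained in $Z$.
\item[ii)] $Z$ is a disjoint union of maximal connected integral hypersurfaces of $X^\perp$. Each of these, $\Hor$, is null and totally geodesic, and carries a $\rho$-invariant $1$-form $\omega$ such that
\begin{equation}\label{omega}
\nabla_wX=-\tfrac12\,\omega(w)X\quad(w\in T\Hor),\qquad\omega(X)=0 .
\end{equation}
\end{itemize}
\end{proposition}
{\em Proof.} In an adapted frame, (\ref{inverse}) gives, with $i,j\geq1$,
\begin{align*}
g(\nabla_{e_i}X,\nabla_{e_i}X)&=\sum_jA(e_i,e_j)^2-A(e_i,k)\,e_i\beta+\beta A(e_i,k)^2,\\
\sum_ig(R(e_i,X)X,e_i)&=\Ric(X,X)-\beta\,g(R(k,X)X,k).
\end{align*}
Inserting these in (\ref{hess}), we find that locally
\begin{equation}\label{bony}
\tfrac12\sum_{i\geq1}\nabla^2\beta(e_i,e_i)+\sum_{i,j\geq1}A(e_i,e_j)^2\leq C(\beta+|d\beta|).
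\end{equation}
Moreover $\nabla^2\beta(e_0,e_0)=-d\beta(\nabla_XX)+O(\beta)$. Bony's principle for the fields $e_0,\dots,e_{n-2}$ now gives (i).

On $Z$ we have $d\beta=0$ and $\nabla^2\beta\geq0$. So $A(X,\cdot)=0$ there, and $A(e_i,e_j)=0$ by (\ref{bony}). Thus $A$ vanishes on $X^\perp\times X^\perp$ at the points of $Z$, which means that (\ref{omega}) holds for $w\in X^\perp$.

Let $p\in Z$. By (i), $\exp_p$ maps a small ball of $X_p^\perp$ onto a hypersurface contained in $Z$. Let $c$ be one of its radial geodesics, and $J$ a Jacobi field with $J(0)=0$ and $J'(0)\perp X$. The Wronskian $g(J',X)-g(J,X')$ vanishes, so
\[
g(J,X)'=2g(J,X')=-\omega(\dot c)\,g(J,X).
\]
Hence $g(J,X)=0$, and the hypersurface is tangent to $X^\perp$. By (\ref{omega}), any integral hypersurface of $X^\perp$ in $Z$ is totally geodesic, so it agrees with this one near $p$. These local pieces therefore assemble into maximal leaves, as in the Frobenius theorem.
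\qcd

We call the leaves $\Hor$ the {\em horizons} of $X$. For the rest of this section, assume that $\Ric(X,X)\leq0$ and that $(M,g,X)$ is orthogonally complete. Each horizon is then geodesically complete.

The metric $g$ induces a Riemannian metric on every section of $\Hor$. Projection along the orbits in a flow box is a local isometry between sections. By the Koszul formula, it takes geodesics of $\Hor$ to geodesics of the section with the same speed. For $x,y\in\Hor$, let $d(x,y)$ be the infimum of the lengths of the broken geodesics of $\Hor$ from $x$ to $y$. This is a continuous pseudo-distance which vanishes along the orbits. It satisfies the following version of the Hopf--Rinow theorem, even if the orbits are not closed.

\begin{lemma}\label{HR}
Let $p\in\Hor$, and let $E$ be a complement of $\R X_p$ in $T_p\Hor$.
\begin{itemize}
\item[i)] For any section $S$ of $\Hor$, $d$ is at most the Riemannian distance of $S$.
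\item[ii)] If $d(x,y)=0$, then every continuous $\rho$-invariant function on $\Hor$ has the same value at $x$ and $y$.
\item[iii)] For every $y\in\Hor$ there is $w\in E$ with $|w|=d(p,y)$ and $d(\exp_pw,y)=0$.
\end{itemize}
\end{lemma}
{\em Proof.} Call two curves {\em equivalent} if they have the form $c(s)$ and $\rho_{t(s)}c(s)$. Along a geodesic $c$ of $\Hor$, a field $aX$ is Jacobi exactly when $a''=\omega(\dot c)a'$. So the Jacobi field with $J(0)=0$ and $J'(0)=X$ is everywhere proportional to $X$. It follows that the complete geodesics with initial velocities $w+\alpha X$, $\alpha\in\R$, are all equivalent.

Now let $\sigma$ be a geodesic segment of a section, and $c$ a geodesic of $\Hor$ whose initial velocity agrees with that of $\sigma$ up to the flow and a multiple of $X$. Divide $\sigma$ into short pieces lying in flow boxes, and apply the previous paragraph at each division point. This shows that $c$ is equivalent to $\sigma$, and (i) follows.

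Let $S$ be a section through $x$, and $B\subset S$ a compact normal ball of radius $\delta$ centered at $x$. By what we have just shown, every broken geodesic of $\Hor$ from $x$ of length at most $\delta$ is equivalent to a broken geodesic in $B$ of the same length. Letting $\delta\to0$ gives (ii). If $d(x,y)>\delta$, it also follows that $d(x,y)\geq\delta+d(z,y)$, where $z$ minimizes $d(\cdot,y)$ on $B$. By the triangle inequality, $z\in\partial B$ and
\begin{equation}\label{step}
d(x,y)=\delta+d(z,y).
\end{equation}

To prove (iii), assume $r:=d(p,y)>0$. Apply (\ref{step}) at $x=p$, and let $c$ be the unit geodesic with $\dot c(0)\in E$ which is equivalent to the radius ending at $z$. Let $s_0$ be the largest $s\leq r$ with $d(c(s),y)=r-s$. Suppose that $s_0<r$, and apply (\ref{step}) at $x=c(s_0)$. The resulting point $z$ has $d(p,z)\geq s_0+\delta$. So $c|_{[0,s_0]}$ followed by the radius to $z$ is minimizing. It has no corner modulo $X$, since a corner could be cut in a section. Hence $z$ lies on the orbit of $c(s_0+\delta)$, contrary to the choice of $s_0$. Thus $d(c(r),y)=0$.
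\qcd

\begin{theorem}\label{horizon}
Suppose that $\Ric=\Lambda g$ with $\Lambda\geq0$, and that $(M,g,X)$ is orthogonally complete. If $Z\neq\emptyset$, then $\Lambda=0$, $\nabla X=0$ at every point of $Z$, and the sections of the horizons are Ricci-flat.
\end{theorem}
{\em Proof.} Fix a horizon $\Hor$. Since $d\beta=0$ on $\Hor$, the metric takes the following form in local Gaussian null coordinates, with $X=\partial_v$ and $\Hor=\{r=0\}$:
\[
g=2\,dv\,\big(dr+r\,\omega_a dx^a+\tfrac12r^2F\,dv\big)+\gamma_{ab}\,dx^adx^b .
\]
On $\Hor$ we have $dX^\flat=X^\flat\wedge\omega_adx^a$. So $\omega_adx^a$ restricts to the form in (\ref{omega}), and $\nabla X$ vanishes wherever $\omega$ does. On the section $\{v=r=0\}$, the Einstein equation implies the near-horizon equations \cite[Section 2]{KL}
\begin{equation}\label{nh}
R_{ab}=\tfrac12\omega_a\omega_b-\nabla_{(a}\omega_{b)}+\Lambda\gamma_{ab},\qquad F=\tfrac12|\omega|^2-\tfrac12\dv\omega+\Lambda .
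\end{equation}
Here and in the rest of the proof, curvature and derivatives refer to $\gamma$. Because $X$ is causal, $F\leq0$.

Put $\phi:=|\omega|^2$ and $L:=\Delta-\omega^a\nabla_a$. Applying the contracted Bianchi identity to the first equation in (\ref{nh}) gives
\[
\Delta\omega_b=(\dv\omega)\,\omega_b+\omega^a\nabla_a\omega_b-\tfrac12\nabla_b\phi-R_{ab}\,\omega^a .
\]
We contract this with $\omega^b$, and use $R_{ab}\omega^a\omega^b=\frac12\phi^2-\frac12\omega^a\nabla_a\phi+\Lambda\phi$ together with $\dv\omega=\phi+2\Lambda-2F$. The result is
\begin{equation}\label{KO}
L\phi=2|\nabla\omega|^2+\phi\,(\phi+2\Lambda-4F)\geq\phi^2 .
\end{equation}

Next, let $\varrho$ be the distance from a point in a section, along a geodesic without conjugate points. By the Riccati equation and (\ref{nh}),
\[
(L\varrho)'\leq-\frac{(\Delta\varrho)^2}{n-2}-\frac{\omega(\nabla\varrho)^2}{2}\leq-\frac{(L\varrho)^2}{n}.
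\]
This gives the usual weighted comparison $L\varrho\leq n/\varrho$ (cf. \cite{qian}).

Suppose that $\phi(p)>0$ for some $p\in\Hor$. For $a>0$, consider
\[
G:=\big(a^2-d(p,\cdot)^2\big)^2\phi\qquad\text{on }\{d(p,\cdot)\leq a\}.
\]
By Lemma \ref{HR}, all values of $G$ are taken on the compact set $\exp_p\{w\in E:|w|\leq a\}$. Moreover, $G$ attains its positive maximum at a point $y=c(\ell)$, where $c$ is a unit geodesic from $p$ and $\ell=d(p,y)<a$.

Assume first that $\ell>0$, and take a section $S$ containing $c$. By Lemma \ref{HR}(i), $c$ minimizes length in $S$. For small $\epsilon>0$, the points $c(\epsilon)$ and $y$ are then not conjugate. So $\varrho_\epsilon:=\epsilon+|(\exp^S_{c(\epsilon)})^{-1}(\cdot)|$ is smooth near $y$ in $S$, and $\varrho_\epsilon\geq d(p,\cdot)$ with equality at $y$. Set $\psi:=a^2-\varrho_\epsilon^2$. Then $\psi^2\phi$ has a local maximum at $y$. At that point, $|\nabla\psi|\leq2a$ and, if $\epsilon\leq\ell/2$, $L\psi\geq-2-4n$. If $\ell=0$, the same holds for $\psi=a^2-\operatorname{dist}_S(p,\cdot)^2$, with any section $S$ through $p$.

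At $y$ we have $\psi\nabla\phi=-2\phi\nabla\psi$, and so by (\ref{KO})
\[
0\geq L(\psi^2\phi)\geq\psi^2\phi^2+2\phi\,\psi L\psi-6\phi|\nabla\psi|^2 .
\]
Therefore $a^4\phi(p)\leq G(y)\leq(8n+28)\,a^2$, which is false for large $a$.

We conclude that $\omega=0$. Then (\ref{nh}) gives $\Lambda=F\leq0$, so $\Lambda=0$ and $R_{ab}=0$.
\qcd

\section{The Rigidity Problem II: the Timelike Orbits}\label{s4}

In this section we assume that $\Ric=\Lambda g$ with $\Lambda\geq0$, and that $(M,g,X)$ is orthogonally complete. Let $\Reg$ be a connected component of $M\setminus Z$. On $\Reg$, put
\[
V:=\sqrt\beta,\qquad U:=\log V,\qquad\theta:=-X^\flat/\beta,\qquad q:=g+\beta\,\theta\otimes\theta,\qquad\Omega:=\tfrac12V\,d\theta .
\]
The tensor $q$ induces a Riemannian metric on each section of $\Reg$. There, the stationary field equations \cite[Section 2.3]{chen} include
\begin{equation}\label{stationary}
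\Ric_q=\nabla^2U+dU\otimes dU-2\Omega^2+\Lambda q,\qquad\Delta U+|dU|^2=-|\Omega|^2-\Lambda,
\end{equation}
where $\Omega^2(v,v)=|\Omega(v,\cdot)|^2$ and $|\Omega|^2=\Omega_{ij}\Omega^{ij}$. By skew-symmetry,
\begin{equation}\label{skew}
2\Omega^2\leq|\Omega|^2q .
\end{equation}

We shall use three $\rho$-invariant Riemannian metrics on $\Reg$:
\[
g_1:=q+\theta\otimes\theta,\qquad\hat g:=q+\beta\,\theta\otimes\theta,\qquad\tilde g:=\beta\hat g=\beta g+2X^\flat\otimes X^\flat .
\]
The last expression shows that $\tilde g$ is the restriction of a smooth tensor field on all of $M$.

A curve is {\em divergent} if it eventually leaves every compact set. Recall that from any point $p$ of an incomplete Riemannian manifold there issues a {\em shortest divergent curve}, which is a geodesic of finite length. Indeed, let $\ell$ be the largest radius of an open ball about $0$ on which $\exp_p$ is defined. Some unit geodesic from $p$ cannot be extended to the parameter $\ell$, while all closed balls of smaller radius about $p$ are compact.

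The next lemma extends \cite[Section 3]{chen} to the case where $\Reg$ has a boundary.

\begin{lemma}\label{g1}
The metrics $g_1$ and $\hat g$ are complete on $\Reg$.
\end{lemma}
{\em Proof.} Suppose that $g_1$ is incomplete, and let $c:[0,\ell)\to\Reg$ be a shortest divergent curve, with unit speed. Since $X$ is Killing for $g_1$, the quantity $J=g_1(\dot c,X)$ is constant. The curve $\rho_{-Js}c(s)$ is also divergent, and has speed $\sqrt{1-J^2}$. So $J=0$.

Thus $c$ is the horizontal lift of a geodesic of $q$, and hence a geodesic of $g$ orthogonal to $X$. It extends in $M$ to the parameter $\ell$, and $c(\ell)\in\partial\Reg\subseteq Z$. This contradicts Proposition \ref{leaves}(i).

Now let $c$ be a unit $\hat g$-geodesic of finite length. Then $J=\hat g(\dot c,X)$ is constant and $J^2\leq\beta$ along $c$. If $J\neq0$, then $\beta$ is bounded below along $c$. If $J=0$, then $\theta(\dot c)=0$. In either case $c$ has finite $g_1$-length, so it is not divergent.
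\qcd

The completeness of $\tilde g$ is less immediate, since $\beta$ may tend to zero. It rests on an elementary fact about functions of one variable.

\begin{lemma}\label{ode}
Let $V>0$ be smooth on $[0,\infty)$. If $\int_0^\infty\psi'(V\psi)'\,dr\geq0$ for all $\psi\in C^\infty_c(0,\infty)$, then $\int_0^\infty V\,dr=\infty$.
\end{lemma}
{\em Proof.} With $U=\log V$ and $\psi=V^{-1/2}\xi$, the hypothesis reads
\[
\int_0^\infty\big(\xi'^2-\tfrac14U'^2\xi^2\big)\,dr\geq0 .
\]
So the solution of $\xi''+\frac14U'^2\xi=0$ with $\xi(0)=0$ and $\xi'(0)=1$ is positive on $(0,\infty)$. Being concave, it is non-decreasing. Thus $w:=\xi'/\xi$ is non-negative, and
\[
w'=-w^2-\tfrac14U'^2\leq wU' .
\]
It follows that $w$ and $w/V$ are non-increasing.

Suppose that $V$ is integrable. Then $w$ is integrable at infinity, and hence $rw(r)\to0$. Therefore
\[
\Big(\int_r^{2r}|U'|\Big)^2\leq r\int_r^{2r}U'^2\leq4\,r\,w(r)\longrightarrow0 .
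\]
Summing over dyadic intervals gives $U(r)=o(\log r)$. So $V\geq r^{-1/2}$ for large $r$, a contradiction.
\qcd

\begin{theorem}\label{tilde}
If $n\leq6$, then $\tilde g$ is complete on $\Reg$.
\end{theorem}
{\em Proof.} Suppose not, and let $c:[0,\ell)\to\Reg$ be a shortest divergent curve, parametrized by $\tilde g$-arc length $s$. The constant $J=\tilde g(\dot c,X)$ satisfies $|J|\leq\beta$ along $c$. If $J\neq0$, then $c$ would have finite $g_1$-length, contrary to Lemma \ref{g1}. So $c$ is orthogonal to $X$. Its $g_1$-arc length $r$ satisfies $ds=V\,dr$ and ranges over $[0,\infty)$, and
\begin{equation}\label{finite}
\int_0^\infty V\,dr=\ell<\infty .
\end{equation}

Let $S$ be a section containing $c|_{[0,b]}$, $b<\ell$, with the metric $\tilde q:=\beta q$. We claim that this arc is minimizing in $S$. If there were a shorter competitor, we could move its points along their orbits to make it orthogonal to $X$, keeping the initial point fixed. The new curve would end at $\rho_tc(b)$ for some $t$. Continuing it by $\rho_t\circ c|_{[b,\ell)}$ would give a divergent curve of length less than $\ell$. This proves the claim.

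We now compute the Ricci tensor of $\tilde q=e^{2U}q$, in dimension $n-1$. We have
\begin{align*}
\Ric_{\tilde q}&=\Ric_q-(n-3)(\nabla^2U-dU\otimes dU)-\big(\Delta U+(n-3)|dU|^2\big)q,\\
\nabla^2U&=\tilde\nabla^2U+2\,dU\otimes dU-|dU|^2q .
\end{align*}
Together with (\ref{stationary}), these give
\[
\Ric_{\tilde q}=(4-n)\tilde\nabla^2U+(6-n)\,dU\otimes dU+\big(|\Omega|^2q-2\Omega^2\big)+2\Lambda q .
\]
The last two terms are non-negative, by (\ref{skew}). Let a dot denote $d/ds$. Summing the second variation formula over a parallel normal frame, we obtain, for all $\chi\in C_c^\infty(0,\ell)$,
\begin{align*}
0&\leq\int\Big((n-2)\dot\chi^2+\big[(n-4)\ddot U+(n-6)\dot U^2\big]\chi^2\Big)ds\\
&=\int\Big((n-2)\dot\chi^2-2(n-4)\dot U\chi\dot\chi+(n-6)\dot U^2\chi^2\Big)ds .
\end{align*}
Substitute $\chi=V\psi$. The terms in $\dot U^2\psi^2$ cancel, and the integrand becomes $V^2\big((n-2)\dot\psi^2+4\dot U\psi\dot\psi\big)$. In terms of $r$, and since $n-2\leq4$,
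\[
0\leq\int_0^\infty\big((n-2)V\psi'^2+4V'\psi\psi'\big)\,dr\leq4\int_0^\infty\psi'(V\psi)'\,dr .
\]
Lemma \ref{ode} now contradicts (\ref{finite}).
\qcd

\section{Rigidity of Vacuum Spacetimes with a Causal Killing Field}\label{s5}

We need one more ingredient for the everywhere timelike case in dimension $4$, namely Chen's form \cite[Theorem 1.3]{chen} of Anderson's curvature estimate. Let $X$ be a timelike Killing field on a $4$-dimensional spacetime with $\Ric=\Lambda g$, $\Lambda\geq0$. If a $\hat g$-ball of radius $a$ has compact closure, then $|R|_{\hat g}\leq C/a^2$ at its center, where $C$ is universal.

By a {\em pp-wave} we mean a spacetime with a parallel null vector field $X$ such that $R(v,w)=0$ for all $v,w\in X^\perp$.

\begin{theorem}\label{main}
Let $(M^n,g)$ satisfy $\Ric=\Lambda g$ with $\Lambda\geq0$, and let $X$ be a causal Killing field. Assume that $(M,g)$ is geodesically complete or, more generally, that $(M,g,X)$ is orthogonally complete.
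\begin{itemize}
\item[i)] If $X$ is null at some point, then $\Lambda=0$ and $\nabla X=0$ at every such point. In particular, a null Killing field is parallel.
\item[ii)] If $n\leq6$ and $X$ is null at some point, then $X$ is null and parallel on $M$.
\item[iii)] If $n=4$, then $\Lambda=0$ and $X$ is parallel. Either $X$ is timelike and $(M,g)$ is flat, or $X$ is null and $(M,g)$ is a pp-wave.
\end{itemize}
\end{theorem}
{\em Proof.} Item (i) is Theorem \ref{horizon}.

For (ii), suppose that $\emptyset\neq Z\neq M$. Join a point of $M\setminus Z$ to a point of $Z$ by a smooth curve, and stop at the first time it meets $Z$. This gives a divergent curve in a component $\Reg$ of $M\setminus Z$. Its $\tilde g$-length is finite, because $\beta g+2X^\flat\otimes X^\flat$ is smooth on $M$. This contradicts Theorem \ref{tilde}. So $Z=M$, and $X$ is parallel by (i).

For (iii), assume first that $Z=\emptyset$. Then $\hat g$ is complete by Lemma \ref{g1}, and Chen's estimate shows that $g$ is flat. Along a complete geodesic orthogonal to $X$, the field $X$ is therefore an affine function in a parallel frame. It stays in one timelike cone, which contains no complete line, so it is constant. Thus $\nabla_wX=0$ for $w\perp X$, and $\nabla X=0$ by skew-symmetry.

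If $Z\neq\emptyset$, then $X$ is null and parallel by (ii), so $R(X,\cdot)=0$. In an adapted frame, the equations $\Ric(e_1,e_1)=\Ric(k,e_1)=\Ric(k,e_2)=0$ then say that $R(e_1,e_2)=0$. Hence $(M,g)$ is a pp-wave.
\qcd

\begin{remark}
{\em By Proposition \ref{cases}(c), the theorem applies to the Killing development of any complete vacuum initial data set with causal Killing initial data. Nothing needs to be known about the completeness of the spacetime. For timelike data, see also \cite{CM}.}
\end{remark}

Recall that a metric $2\,du\,dv+H(u,x)\,du^2+dx_1^2+dx_2^2$ on $\R^4$ is Ricci-flat if and only if $H$ is harmonic in $x$. It is a {\em plane wave} if $H$ is a polynomial of degree at most $2$ in $x$. Plane waves are geodesically complete, and include Minkowski spacetime. Cairo's theorem \cite[Theorem 1.1]{cairo2} states that a distinguishing Ricci-flat metric of the above form is a plane wave.

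\begin{corollary}\label{planewave}
Let $(M^4,g)$ be geodesically complete and strongly causal, with $\Ric=\Lambda g$, $\Lambda\geq0$. If $M$ admits a conformal $\R$-action with causal orbits, then $\Lambda=0$ and the universal covering of $(M,g)$ is a plane wave.
\end{corollary}
{\em Proof.} By Lemma \ref{conformal} and Theorem \ref{main}, $\Lambda=0$ and the generator $X$ is parallel. If it is timelike, the universal covering is Minkowski spacetime.

If $X$ is null, we use a standard construction for pp-waves (cf. \cite{LS}). Let $c:\R\to M$ be a null geodesic with $g(\dot c,X)=1$. Let $E_1,E_2$ be parallel orthonormal fields along $c$, orthogonal to $X$ and $\dot c$. Define
\[
\Phi(u,v,x):=\exp_{c(u)}\big(vX+x_1E_1+x_2E_2\big).
\]
For $w\in X^\perp$, the vector $R(J,w)w$ is always a multiple of $X$, and it vanishes if $J\in X^\perp$. By the Jacobi equation, $\partial_v\Phi=X$, each $\partial_{x_i}\Phi$ is the parallel transport of $E_i$, and $\partial_u\Phi$ is the parallel transport of $\dot c$ plus a multiple of $X$. Hence
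\[
\Phi^*g=2\,du\,dv+H\,du^2+dx_1^2+dx_2^2,
\]
where $H$ does not depend on $v$ because $X$ is Killing.

So $\Phi$ is a local isometry. By uniqueness of lifts, a causal curve of $\Phi^*g$ with endpoints near a given point stays near that point, since its image does. Thus $\Phi^*g$ is strongly causal, and it is a plane wave by Cairo's theorem. In particular it is complete, so $\Phi$ is a covering map \cite[Cor. 7.29]{oneill}.
\qcd

Strong causality cannot be omitted here, in view of the complete pp-waves of \cite{cairo1}.

Under a compactness assumption, the restriction on the dimension disappears. For timelike $X$ the next result is due to Romero and S\'anchez \cite{RS1} (see also \cite[Section 2.3]{chen}). The integral argument is close in spirit to the monotonicity formula of \cite{HH}.

\begin{theorem}\label{compact}
Let $(M^n,g)$ satisfy $\Ric=\Lambda g$ with $\Lambda\geq0$, and let $X$ be a complete causal Killing field. If $M$ is compact, or if $X$ has a compact spacelike slice $\Sigma$, then $\Lambda=0$ and $X$ is parallel. In the first case, $(M,g)$ is geodesically complete.
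\end{theorem}
{\em Proof.} We integrate $\rho$-invariant functions over $M$ against the volume density, or over $\Sigma$ against its contraction with $X$. Call this finite measure $\mu$. In either case, the divergence of an invariant vector field has integral zero.

By (\ref{inverse}), $|\nabla\beta|^2:=g(\nabla\beta,\nabla\beta)=\beta(k\beta)^2+\sum_{i\geq1}(e_i\beta)^2$ is non-negative. Taking the trace of (\ref{hess}), with $i,j\geq1$, gives
\[
\tfrac12\Box\beta=-\Lambda\beta-\sum_{i,j}A(e_i,e_j)^2-2\sum_iA(k,e_i)\,e_i\beta-2\beta\sum_iA(k,e_i)^2+\tfrac12(k\beta)^2 .
\]
By (\ref{glaeser}) and compactness, $\Box\beta\leq C(\beta+|\nabla\beta|)$. Multiply this by $\max(2\epsilon-\beta,0)$ and integrate by parts. The right-hand side vanishes on $Z$, so the Cauchy--Schwarz inequality yields
\begin{equation}\label{cacc}
\int_{\{\beta<2\epsilon\}}|\nabla\beta|^2d\mu\leq C'\epsilon^2\,\mu\{0<\beta<2\epsilon\}=o(\epsilon^2).
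\end{equation}

On $M\setminus Z$, the second equation in (\ref{stationary}) reads $\Box\log\beta=-2|\Omega|^2-2\Lambda\leq0$. Let $K=1+\max\beta$. Let $f$ be the continuous function which is $0$ on $[0,\epsilon]$, affine on $[\epsilon,2\epsilon]$, and equal to $K-t$ for $t\geq2\epsilon$. Integrating $f(\beta)\,\Box\log\beta\leq0$ by parts, we get
\[
\int_{\{\beta>2\epsilon\}}\frac{|\nabla\beta|^2}{\beta}\,d\mu\leq\frac{K}{\epsilon^2}\int_{\{\epsilon<\beta<2\epsilon\}}|\nabla\beta|^2d\mu .
\]
The right-hand side tends to $0$ by (\ref{cacc}). So $d\beta=0$ on $M\setminus Z$, and $\beta$ is constant on $M$.

If $\beta>0$, then $\Omega=0$ and $\Lambda=0$ by (\ref{stationary}), and hence $\nabla X=0$. If $\beta=0$, apply Proposition \ref{cases} and Theorem \ref{horizon}. Finally, a compact Lorentzian manifold with a parallel causal vector field is complete, by \cite{RS2} in the timelike case and by \cite{MZ} in the null case.
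\qcd

Without the Einstein equation, a compact Lorentzian manifold with a null Killing field can be incomplete \cite{HM}.

\section{The Limits of Rigidity and a Non-singular Stationary Vacuum}\label{s6}

The first two examples concern the dimension and the sign of $\Lambda$.

\begin{example}\label{schw}
{\em For $n\geq5$, consider the product of a time axis with the Riemannian Schwarzschild manifold $\R^2\times S^{n-3}$,
\[
g=-dt^2+f\,d\tau^2+\frac{d\varrho^2}{f}+\varrho^2g_{S^{n-3}},\qquad f=1-\varrho^{4-n}.
\]
It is complete, globally hyperbolic and Ricci-flat. The Killing field $X=\partial_t+\partial_\tau$ has $\beta=\varrho^{4-n}$, so it is timelike but not parallel. Hence Theorem \ref{main}(iii) fails for every $n\geq5$. The radial rays have $\tilde g$-length $\int^\infty\varrho^{(4-n)/2}f^{-1/2}d\varrho$, which is finite exactly when $n\geq7$. Hence the bound $n\leq6$ in Theorem \ref{tilde} is sharp.}
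\end{example}

\begin{example}\label{ads}
{\em The strip $0<x-y<\pi$ with the metric $-dx\,dy/\sin^2(x-y)$ is the universal covering of $2$-dimensional anti-de Sitter spacetime, and is complete and stably causal. The Killing field
\[
X=\sin^2x\,\partial_x+\sin^2y\,\partial_y
\]
is complete and causal, and is null exactly where $\sin x\sin y=0$. Taking products with hyperbolic spaces of suitable curvature shows that Theorem \ref{main} fails for $\Lambda<0$.

As $a\to\infty$, the orbits $\{\cot y-\cot x=a,\ 0<y<x<\pi\}$ accumulate on both of the null orbits $\{y=0\}$ and $\{x=\pi\}$. So the orbit space is not Hausdorff. In particular, the properness of the action, which is stated in the first arXiv version of \cite{CF} for causal conformal Killing fields on strongly causal spacetimes, can fail when the causal character changes.}
\end{example}

We now show that causal geodesic completeness does not give rigidity, even for everywhere timelike Killing fields. Let $\mathbb{H}$ be the upper half-plane, and let $\lambda:\mathbb{H}\to\mathbb{C}\setminus\{0,1\}$ be the modular function, which is a universal covering map. Define
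\[
\beta(z):=\sum_{(a,b)\in\mathbb{Z}^2\setminus\{0\}}\frac{P_{a,b}(z)}{a^2+b^2},\qquad P_{a,b}(z):=\frac{\operatorname{Im}z}{|az+b|^2}.
\]
Each $P_{a,b}$ is positive and harmonic, and is $O\big((a^2+b^2)^{-1}\big)$ on compact sets. So $\beta$ is a positive harmonic function.

\begin{theorem}\label{nonsingular}
The spacetime $M=\R^2\times\mathbb{H}\cong\R^4$ with the metric
\[
g=2\,du\,dv-\beta(z)\,du^2+|\lambda'(z)|^2|dz|^2
\]
is causal, Ricci-flat and not flat, and $X=\partial_u$ is a complete timelike Killing field. All its timelike and null geodesics are complete. Moreover, every inextendible timelike curve of bounded acceleration has infinite length in both directions, so that $(M,g)$ is also non-singular in the sense of Geroch \cite{geroch}.
\end{theorem}
{\em Proof.} In the local coordinate $\lambda$, $g$ is a pp-wave with harmonic profile $-\beta$, so it is Ricci-flat. If it were flat, $\beta$ would be a real affine function of $\lambda$ on all of $\mathbb{H}$. Being positive, it would be constant, whereas $\beta(iy)\geq y$. The function $u$ is monotone along causal curves, and is constant only along the lines tangent to $\partial_v$. Hence there are no closed causal curves.

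We claim that {\em if a curve $z:[0,s_0)\to\mathbb{H}$ has finite length for $|d\lambda|$, and $\beta$ is bounded along it, then it converges in $\mathbb{H}$.} Indeed, $\lambda(z(s))$ has a limit in $\mathbb{C}$. If the limit is not $0$ or $1$, the claim follows from the covering property.

Suppose that the limit is $0$ or $1$. For $T\geq1$, consider the horodiscs $\{P_{a,b}>T\}$, where $\pm(a,b)$ ranges over the coprime pairs. They are pairwise disjoint. The complement of their union is compact modulo $SL_2(\mathbb{Z})$, so $\lambda$ maps it to a compact subset of $\mathbb{C}\setminus\{0,1\}$. Thus, for every $T$, the curve eventually lies in this union. By connectedness, it eventually stays in a single horodisc $\{P_{a,b}>1\}$, and $P_{a,b}(z(s))\to\infty$ for that pair. Then $\beta(z(s))\to\infty$, a contradiction which proves the claim.

Let $c=(u,v,z):[0,s_0)\to M$ be a causal curve with $s_0<\infty$, and put
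\[
p:=g(\dot c,\partial_v)=\dot u,\qquad E:=-g(\dot c,\partial_u)=\beta\dot u-\dot v .
\]
The inequality $g(\dot c,\dot c)\leq0$ reads
\begin{equation}\label{energy}
\Big|\frac{d}{ds}\lambda(z)\Big|^2+p^2\beta(z)\leq2pE .
\end{equation}
If $c$ is a geodesic, then $p$ and $E$ are constant. When $p=0$, it is an affinely parametrized line tangent to $\partial_v$, and so it extends. When $p\neq0$, (\ref{energy}) bounds both $\beta(z)$ and the speed of $\lambda(z)$. By the claim, $z$ stays in a compact set. Then $\dot c$ stays in a compact subset of $TM$, and $c$ extends.

Finally, let $c$ be a unit timelike curve with acceleration at most $C$. Since $\partial_u$ and $\partial_v$ are causal Killing fields, $|\dot p|\leq C|p|$ and $|\dot E|\leq C|E|$. So $|p|$ and $|E|$ are bounded above and away from zero on $[0,s_0)$. The same argument then shows that $c$ has an endpoint.
\qcd

Two questions remain. First, can a causal Killing field change its causal character on a complete Ricci-flat spacetime of dimension $n\geq7$? By Theorems \ref{horizon} and \ref{compact}, such a spacetime would be non-compact and $\nabla X$ would vanish on its horizons. Example \ref{schw} shows that the method of Section \ref{s4} cannot exclude it.

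Second, the spacetime of Theorem \ref{nonsingular} is not distinguishing. A timelike curve can approach a cusp, where $\beta$ is arbitrarily large, and return within any prescribed interval of $u$, so that $I^+(x)=\{u>u(x)\}$ for every $x\in M$. We do not know whether a strongly causal, or even globally hyperbolic, stationary vacuum $4$-spacetime must be flat when only its causal geodesics are assumed complete.

\begin{thebibliography}{99}

\bibitem{anderson}
M.T. Anderson, {\em On stationary vacuum solutions to the Einstein equations}, Ann. H. Poincar\'e {\bf 1} (2000) 977-994.

\bibitem{bony}
J.-M. Bony, {\em Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier {\bf 19} (1969) 277-304.

\bibitem{BS}
S. Brendle and R. Schoen, {\em Classification of manifolds with weakly $1/4$-pinched curvatures}, Acta Math. {\bf 200} (2008) 1-13.

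\bibitem{cairo1}
H. Cairo, {\em On the completeness of gravitational pp-wave spacetimes: A counterexample to the Ehlers--Kundt conjecture}, arXiv:2609.30419 (2026).

\bibitem{cairo2}
H. Cairo, {\em On the causality of gravitational pp-wave spacetimes: A null version of Anderson's rigidity theorem}, arXiv:2610.03749 (2026).

\bibitem{case}
J.S. Case, {\em On the nonexistence of quasi-Einstein metrics}, Pacific J. Math. {\bf 248} (2010) 277-284.

\bibitem{chen}
B.-L. Chen, {\em On stationary solutions to the vacuum Einstein field equations}, Asian J. Math. {\bf 23} (2019); arXiv:1606.00543.

\bibitem{CM}
J. Cortier and V. Minerbe, {\em On complete stationary vacuum initial data}, arXiv:1402.0690 (2014).

\bibitem{CF}
I.P. Costa e Silva and J.L. Flores, {\em On the splitting problem for Lorentzian manifolds with an $\mathbb{R}$-action with causal orbits}, arXiv:1605.02345 (2016).

\bibitem{CFH}
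I.P. Costa e Silva, J.L. Flores and J. Herrera, {\em Rigidity of geodesic completeness in the Brinkmann class of gravitational wave spacetimes}, arXiv:1605.03619 (2016).

\bibitem{EK}
J. Ehlers and W. Kundt, {\em Exact solutions of the gravitational field equations}, in {\em Gravitation: an introduction to current research}, L. Witten (ed.), Wiley, New York (1962) 49-101.

\bibitem{FC}
D. Fischer-Colbrie, {\em On complete minimal surfaces with finite Morse index in three manifolds}, Invent. Math. {\bf 82} (1985) 121-132.

\bibitem{FS}
J.L. Flores and M. S\'anchez, {\em Ehlers-Kundt conjecture about gravitational waves and dynamical systems}, arXiv:1706.03855 (2017).

\bibitem{geroch}
R. Geroch, {\em What is a singularity in general relativity?}, Ann. Phys. {\bf 48} (1968) 526-540.

\bibitem{HM}
M. Hanounah and L. Mehidi, {\em On completeness of foliated structures, and null Killing fields}, arXiv:2403.15722 (2024).

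\bibitem{HH}
S. Hirsch and L.-H. Huang, {\em Monotonicity of causal Killing vectors and geometry of ADM mass minimizers}, arXiv:2510.10306 (2025).

\bibitem{KR}
W. K\"uhnel and H.-B. Rademacher, {\em Conformal diffeomorphisms preserving the Ricci tensor}, Proc. Amer. Math. Soc. {\bf 123} (1995) 2841-2848.

\bibitem{KL}
H.K. Kunduri and J. Lucietti, {\em Classification of near-horizon geometries of extremal black holes}, Living Rev. Relativity {\bf 16} (2013) 8.

\bibitem{LS}
T. Leistner and D. Schliebner, {\em Completeness of compact Lorentzian manifolds with abelian holonomy}, Math. Ann. {\bf 364} (2016) 1469-1503.

\bibitem{MZ}
L. Mehidi and A. Zeghib, {\em On completeness and dynamics of compact Brinkmann spacetimes}, arXiv:2205.07243 (2022).

\bibitem{oneill}
B. O'Neill, {\it Semi-Riemannian Geometry with Applications to Relativity}, Academic Press, New York (1983).

\bibitem{qian}
Z. Qian, {\em Estimates for weighted volumes and applications}, Quart. J. Math. Oxford {\bf 48} (1997) 235-242.

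\bibitem{reiris}
M. Reiris, {\em Stationary solutions and asymptotic flatness I}, Class. Quantum Grav. {\bf 31} (2014) 155012.

\bibitem{RS1}
A. Romero and M. S\'anchez, {\em An integral inequality on compact Lorentz manifolds, and its applications}, Bull. London Math. Soc. {\bf 28} (1996) 509-513.

\bibitem{RS2}
A. Romero and M. S\'anchez, {\em Completeness of compact Lorentz manifolds admitting a timelike conformal Killing vector field}, Proc. Amer. Math. Soc. {\bf 123} (1995) 2831-2833.

\end{thebibliography}
\end{document}
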